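\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{known}{Proposition}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Rough multilinear singular integrals in the closed range]{Multilinear singular integrals with homogeneous kernels in the closed range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<q\le\infty$ and in every dimension, we find all exponents for which the multilinear singular integrals with kernels $\Omega(\frac{y}{|y|})|y|^{-mn}$, where $\Omega\in L^q(\Sp^{mn-1})$ has mean zero, map $L^{p_1}(\R^n)\times\cdots\times L^{p_m}(\R^n)$ to $L^{p,\infty}(\R^n)$. For finite $q$ they fill the closure of the strong-type range of Dosidis and Slav\'ikov\'a. We also prove sparse bounds at the endpoints, sharp Lorentz space bounds on the critical faces, and a multilinear version of Seeger's $L\log L$ theorem, all for maximal truncations.
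\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\in L\log L(\Sp^{n-1})$ have mean zero. Calder\'on and Zygmund \cite{CZ56} showed that convolution with $pv\,\Omega(x/|x|)|x|^{-n}$ is bounded on $L^p(\R^n)$ for $1<p<\infty$. At the endpoint $p=1$ the operator is of weak type. After work of Christ \cite{C88}, Christ and Rubio de Francia \cite{CR88} and Hofmann \cite{H88}, this was proved in all dimensions by Seeger \cite{S96}; see also Tao \cite{T99}. Lai \cite{L25} obtained the same bound for the maximal truncations.

This paper concerns the endpoints of the multilinear theory. Let $m\ge2$, $n\ge1$, let $\Omega\in L^1(\Sp^{mn-1})$ have mean zero, and put $K(y)=\Omega(y/|y|)|y|^{-mn}$. For $\vec f=(f_1,\dots,f_m)$ define
\[
T_\Omega\vec f(x)=pv\int_{\R^{mn}}K(y)\prod_{i=1}^mf_i(x-y_i)\,dy,\qquad
T^*_\Omega\vec f(x)=\sup_{\eps>0}\bigg|\int_{|y|>\eps}K(y)\prod_{i=1}^mf_i(x-y_i)\,dy\bigg|.
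\]
We always assume that $1\le p_i\le\infty$ and $\frac1p=\sum_{i=1}^m\frac1{p_i}>0$. Estimates are stated for $T_\Omega^*$ and for bounded, compactly supported $f_i$. By Fatou's lemma they extend to all $\vec f$ for which the truncated integrals converge absolutely almost everywhere. In particular, they hold for $T_\Omega$ on Schwartz functions.

Consider first $m=2$ and $\Omega\in L^q(\Sp^{2n-1})$, $q>1$. Following \cite{DGHST11,GHH18,GHS20,HP23}, Dosidis and Slav\'ikov\'a \cite{DS24} proved that $T_\Omega$ maps $L^{p_1}\times L^{p_2}$ to $L^p$ when $1<p_1,p_2<\infty$ and $\frac1p+\frac1q<2$. They showed that this fails on the line $\frac1p+\frac1q=2$, and they left open whether a weak-type bound holds there. We prove that it does, on the whole closed segment.

\begin{theorem}\label{th:1}
Let $m=2$, $1<q<\infty$, and let $\Omega$ have mean zero. If $\frac1p+\frac1q\le2$, then
\[
\|T^*_\Omega(f_1,f_2)\|_{L^{p,\infty}(\R^n)}\le C\|\Omega\|_{L^q(\Sp^{2n-1})}\|f_1\|_{L^{p_1}(\R^n)}\|f_2\|_{L^{p_2}(\R^n)}.
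\]
If $\frac1p+\frac1q=2$ and $p_1,p_2>1$, then for every $r\in[p,\infty]$,
\[
\|T^*_\Omega(f_1,f_2)\|_{L^{p,r}(\R^n)}\le C\|\Omega\|_{L^{q,r}(\Sp^{2n-1})}\|f_1\|_{L^{p_1}(\R^n)}\|f_2\|_{L^{p_2}(\R^n)}.
\]
\end{theorem}

Here $L^{p,r}$ is the Lorentz space. All constants in this paper depend only on $m$, $n$ and the exponents.

For general $m$, the relevant condition is
\begin{equation}\label{eq:range}
\sum_{i=1}^m\Big(\frac1{p_i}-\frac1{q'}\Big)_+\le\frac1q,
\end{equation}
where $\frac1q+\frac1{q'}=1$. Equivalently, $\sum_{i\in I}\frac1{p_i}+\frac{|I|-1}q\le|I|$ for every $I\subset\{1,\dots,m\}$. The main theorem of \cite{DS24}, proved earlier for $q\ge2$ in \cite{GHHP24}, gives the strong type for $\Omega\in L^q$ when $1<p_i<\infty$ and \eqref{eq:range} is strict. Park \cite{P25} extended it to $T^*_\Omega$. For $p\ge1$ and $p_i>1$, logarithmic conditions on $\Omega$ were introduced in \cite{DPS26,Haar25}. The sharp condition $L\log L$ was reached by Dan and Xue \cite{DX26} for $m=2$, $n=1$, $1<p,p_1,p_2<\infty$, and by Cen \cite{Cen26} in general.

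Less is known on the boundary of the region \eqref{eq:range}. Honz\'ik \cite[Theorem 1.1]{Hon26} showed that whenever two of the $p_i$ equal $1$, the weak type fails for some bounded $\Omega$ with mean zero. He asked what happens when exactly one of them does. Cen \cite[Theorem 1.8]{Cen26} proved the weak type in that case for $n=1$ and bounded $\Omega$, with $\Omega\in L\log L$ sufficient if $p=1$, and left $n\ge2$ open. Our main result covers the entire boundary, in every dimension and with no extra integrability of $\Omega$.

\begin{theorem}\label{th:2}
Let $\Omega$ have mean zero.
\begin{enumerate}
\item[(a)] If $1<q<\infty$ and the exponents $1\le p_1,\dots,p_m\le\infty$ satisfy \eqref{eq:range}, then
\[
\|T^*_\Omega\vec f\|_{L^{p,\infty}(\R^n)}\le C\|\Omega\|_{L^q(\Sp^{mn-1})}\prod_{i=1}^m\|f_i\|_{L^{p_i}(\R^n)}.
\]
\item[(b)] We have
\[
\|T^*_\Omega\vec f\|_{L^{1,\infty}(\R^n)}\le C\|\Omega\|_{L\log L(\Sp^{mn-1})}\|f_1\|_{L^1(\R^n)}\prod_{i=2}^m\|f_i\|_{L^\infty(\R^n)}.
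\]
\end{enumerate}
\end{theorem}

If at most one $p_i$ equals $1$, then \eqref{eq:range} holds for all large finite $q$. So Honz\'ik's question has a positive answer in all dimensions. Together with his example, this shows that the weak type holds for all bounded $\Omega$ with mean zero if and only if at most one $p_i$ equals $1$.

In the interior of the critical faces one can say more. Theorem~\ref{th:1} is the case $m=2$ of Theorem~\ref{th:2}(a) and of the next result.

\begin{theorem}\label{th:3}
Let $1<q<\infty$. Suppose that equality holds in \eqref{eq:range} and that $p_i\notin\{1,q'\}$ for all $i$. Put $I=\{i:p_i<q'\}$ and $\frac1{p_I}=\sum_{i\in I}\frac1{p_i}$. If $p_I\le r\le\infty$, $\frac1t=\frac1r+\sum_{i\notin I}\frac1{p_i}$, and $\Omega$ has mean zero, then
\begin{equation}\label{eq:lorentz}
\|T^*_\Omega\vec f\|_{L^{p,t}(\R^n)}\le C\|\Omega\|_{L^{q,r}(\Sp^{mn-1})}\prod_{i=1}^m\|f_i\|_{L^{p_i}(\R^n)}.
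\end{equation}
In particular, $\Omega\in L^{q,\infty}$ gives the weak type and $\Omega\in L^{q,p_I}$ gives the strong type.
\end{theorem}

Theorems~\ref{th:2}(a) and~\ref{th:3} come from a sparse bound. Write $\langle f\rangle_{r,Q}=(|Q|^{-1}\int_Q|f|^r)^{1/r}$. A finite family $\mathcal S$ of dyadic cubes is \emph{sparse} if its members $S$ contain pairwise disjoint sets of measure at least $|S|/2$.

\begin{theorem}\label{th:4}
Let $1<q<\infty$, let $\Omega$ have mean zero, and let $1\le r_0,\dots,r_m<\infty$ satisfy
\begin{equation}\label{eq:r}
\sum_{i=0}^m\Big(\frac1{r_i}-\frac1{q'}\Big)_+\le\frac1q.
\end{equation}
Then, with the supremum taken over sparse families,
\[
\int_{\R^n}|f_0|\,T^*_\Omega\vec f\le C\|\Omega\|_{L^q(\Sp^{mn-1})}\sup_{\mathcal S}\sum_{S\in\mathcal S}|S|\prod_{i=0}^m\langle f_i\rangle_{r_i,5S}.
\]
\end{theorem}

Earlier sparse bounds for rough multilinear operators are in \cite{B17,GWX20,DX25,CDY26}. To our knowledge, none of them allows equality in \eqref{eq:r}. The corresponding linear endpoint is the $(1,q')$ bound, which was proved in \cite{CCDO17} under the stronger hypothesis $\Omega\in L^{q,1}\log L$.

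A variant of the examples in \cite{DGHST11,GHS19,GHHP24,DS24} shows that Theorems~\ref{th:2}(a) and~\ref{th:3} are sharp. Part (a) below is essentially contained in those papers.

\begin{prop}\label{pr:counter}
Let $1<q<\infty$.
\begin{enumerate}
\item[(a)] If \eqref{eq:range} fails, there is an odd $\Omega\in L^q(\Sp^{mn-1})$ such that $T_\Omega$ is not bounded from $L^{p_1}\times\cdots\times L^{p_m}$ to $L^{p,\infty}$.
\item[(b)] Let $p_i$ and $I$ be as in Theorem~\ref{th:3}, and let $0<r,t\le\infty$. If \eqref{eq:lorentz} holds with $T_\Omega$ in place of $T_\Omega^*$ for all bounded odd $\Omega$ and all $f_i\in C_c^\infty$, then $\frac1t\le\frac1r+\sum_{i\notin I}\frac1{p_i}$.
\end{enumerate}
\end{prop}

\begin{remark*}
At boundary points with some $p_i\in\{1,q'\}$ we prove the weak type, but we do not determine the best Lorentz indices.
\end{remark*}

Section~\ref{S:reduction} derives all the theorems from one oscillation estimate, Proposition~\ref{pr:osc}. That estimate is proved in Section~\ref{S:osc}, and Proposition~\ref{pr:counter} is proved in Section~\ref{S:counter}.

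\section{Reductions}\label{S:reduction}

We write $A\lesssim B$ for $A\le CB$. Cubes are half-open, $\ell(Q)$ is the side length of $Q$, and $cQ$ is its concentric dilate. We let $M$ be the Hardy--Littlewood maximal operator over cubes, $M_rf=M(|f|^r)^{1/r}$, and $\osc_QF=\sup_{a,a'\in Q}|F(a)-F(a')|$.

Fix a smooth nonincreasing $\eta$ with $\eta=1$ on $[0,\frac1{32}]$ and $\eta=0$ on $[\frac1{16},\infty)$. Put $\psi(y)=\eta(|y|)-\eta(2|y|)$ and $K_k=K\psi(2^{-k}\cdot)$. Let $T_k=T_{\Omega,k}$ be the $m$-linear operator with kernel $K_k$, and set
\[
T^\sharp_\Omega\vec f=\sup_{l\le l'}\Big|\sum_{k=l}^{l'}T_k\vec f\,\Big|,\qquad
\mathcal M\vec f(x)=\sup_{\substack{R\ni x\\ R\text{ dyadic}}}\prod_{i=1}^m\langle f_i\rangle_{1,5R}.
\]
If $\Omega_0$ denotes $|\Omega|$ minus its mean, then
\begin{equation}\label{eq:compare}
T^\sharp_\Omega\vec f\le2T^*_\Omega\vec f,\qquad
T^*_\Omega\vec f\le T^\sharp_\Omega\vec f+T^\sharp_{\Omega_0}(|f_1|,\dots,|f_m|)+C\|\Omega\|_1\mathcal M\vec f.
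\end{equation}
The first inequality holds because $\sum_{k>l}\psi(2^{-k}y)=1-\eta(2^{-l}|y|)$ is an average of the functions $\chi_{\{|y|>\eps\}}$ with $2^{l-5}\le\eps\le2^{l-4}$. The second holds because this sum differs from each of those functions by at most $\psi(2^{-l}y)+\psi(2^{-l-1}y)$.

We use two known strong-type bounds. Both pass from test functions to bounded, compactly supported functions by mollification and Fatou's lemma. The second comes from a recent preprint and is used only for Theorem~\ref{th:2}(b).

\begin{known}[{a case of \cite[Theorem 1]{P25}}]\label{pr:A}
If $1<q<\infty$ and $\Omega$ has mean zero, then $\|T^*_\Omega\vec f\|_q\lesssim\|\Omega\|_q\prod_{i=1}^m\|f_i\|_{mq}$.
\end{known}

\begin{known}[{a case of \cite[Theorem 1.1]{Cen26}}]\label{pr:B}
If $\Omega$ has mean zero, then $\|T^*_\Omega\vec f\|_2\lesssim\|\Omega\|_{L\log L}\|f_1\|_2\prod_{i=2}^m\|f_i\|_\infty$.
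\end{known}

Let $T_k^0=T_k$. For $1\le j\le m$ let $T_k^j$ be the transpose given by
\[
\int f_0\,T_k\vec f=\int f_j\,T^j_k(f_1,\dots,f_{j-1},f_0,f_{j+1},\dots,f_m).
\]
Explicitly,
\begin{equation}\label{eq:L}
T^j_k\vec h(a)=\int_{\R^{mn}}L(z)\prod_{i=1}^mh_i(a+2^kz_i)\,dz,\qquad L(z)=K_0(y),
\end{equation}
where $y=-z$ if $j=0$, while $y_j=z_j$ and $y_i=z_j-z_i$ for $i\ne j$ if $j\ge1$. The kernel $L$ is supported where all $|z_i|\le\frac18$. H\"older's inequality gives, for $1<q<\infty$,
\begin{equation}\label{eq:trivial}
|T_k^j\vec h(a)|\lesssim\|\Omega\|_q\prod_{i=1}^m\langle h_i\rangle_{q',3R}\qquad\text{if }a\in R,\ \ell(R)=2^k.
\end{equation}

Given an integer $s\ge1$ and a dyadic cube $Q$, define $k_Q$ by $2^{k_Q}=2^s\ell(Q)$. Let $S_Q=3R$, where $R\supset Q$ is the dyadic cube of side $2^{k_Q}$. The following estimate, proved in Section~\ref{S:osc}, gains a power of $2^{-s}$ while keeping the exponents of \eqref{eq:trivial}. It needs no cancellation of $\Omega$.

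\begin{prop}\label{pr:osc}
For $1<q<\infty$ there is $\delta=\delta(n,q)>0$ with the following property. Let $0\le j\le m$, $s\ge1$, and let $\Q$ be a finite family of disjoint dyadic cubes. For $1\le i\le m$, let $h_i$ be a bounded function with $\langle h_i\rangle_{q',S_Q}\le1$ for all $Q\in\Q$, and let $E_{i,k}\subset E_{i,k+1}$, $k\in\Z$, be measurable sets. Then
\begin{equation}\label{eq:osc}
\sum_{Q\in\Q}|Q|\osc_QT^j_{k_Q}\big(h_1\chi_{E_{1,k_Q}},\dots,h_m\chi_{E_{m,k_Q}}\big)\lesssim2^{-\delta s}\|\Omega\|_q\Big|\bigcup_{Q\in\Q}S_Q\Big|.
\end{equation}
\end{prop}

We take Proposition~\ref{pr:osc} for granted in the rest of this section. We shall interpolate multilinear forms with respect to seminorms $\|f\|_{(r)}=\max_Q\langle f\rangle_{r,Q}$, where $Q$ runs over a fixed finite family of cubes. The proof of the multilinear Riesz--Thorin theorem applies to them unchanged. It uses only that $\|f\|_{(r)}$ depends on $|f|$ alone and that $\||f|^\alpha\|_{(r)}=\|f\|_{(\alpha r)}^\alpha$.

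The passage to Theorem~\ref{th:4} follows the stopping-time scheme of \cite{CCDO17}. A \emph{tree} with top $Q_0$ is a finite nonempty family $\T$ of dyadic subcubes of a dyadic cube $Q_0$ which contains, with each $R$, all dyadic cubes between $R$ and $Q_0$. Put
\[
\|f\|_{r,\T}=\max_{R\in\T}\langle f\rangle_{r,5R},\qquad
T_\T\vec f=\sup_l\Big|\sum_{R\in\T,\ \ell(R)\ge2^l}\chi_R\,T_{\log_2\ell(R)}\vec f\,\Big|.
\]

\begin{claim}\label{c:tree}
Under the hypotheses of Theorem~\ref{th:4}, every tree $\T$ with top $Q_0$ satisfies
\[
\int|f_0|\,T_\T\vec f\lesssim\|\Omega\|_q|Q_0|\prod_{i=0}^m\|f_i\|_{r_i,\T}.
\]
\end{claim}

\begin{proof}
Let $\ell(Q_0)=2^{k_0}$. After linearizing the supremum, the claim is equivalent to the same bound for all forms
\[
\Lambda(f_0,\dots,f_m)=\sum_{k\le k_0}\int_{E_k}f_0\,T_k\vec f,
\]
where the sets $E_k$ increase with $k$ and, for $k\le k_0$, $E_k$ is covered by the cubes of $\T$ of side $2^k$. By decreasing the $r_i$, we may assume that $\frac1{r_i}=\frac1{q'}+\frac{\theta_i}q$ with $\theta_i\ge0$ and $\sum_i\theta_i=1$. By interpolation, we may then assume that $r_j=1$ for one $j$ and $r_i=q'$ for $i\ne j$. We normalize $\|\Omega\|_q=\|f_i\|_{r_i,\T}=1$.

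\emph{The case $j\ge1$.} Let $\T'$ consist of the dyadic cubes $R'$ such that $R'\subset3R$ and $\ell(R')=\ell(R)$ for some $R\in\T$. If $R'\in\T'$ is smaller than $Q_0$, then its parent is in $\T'$. Hence the dyadic cubes that are not in $\T'$ but whose parents are form a finite partition $\Q$ of $3Q_0$. For $Q\in\Q$ we have two facts.
\begin{enumerate}
\item[(i)] If $R\in\T$ and $3R$ meets $Q$, then $\ell(R)>\ell(Q)$.
\item[(ii)] If $s\ge1$ and $k_Q\le k_0$, then $S_Q\subset5R$ for some $R\in\T$ of side $2^{k_Q}$.
\end{enumerate}
For $1\le i\le m$, let $g_i$ equal the mean of $f_i$ on each $Q\in\Q$ and vanish outside $3Q_0$. Let $b_i=f_i\chi_{3Q_0}-g_i$. By (ii) with $s=1$, we have $|g_i|\lesssim1$ and $\int_Q|b_i|\lesssim|Q|$. Also $\int_Qb_i=0$.

Put $b_i$ in the $i$th slot of $\Lambda$, and put functions $h_l$ with $\|h_l\|_{q',\T}\lesssim1$ in the other slots. By (i), the resulting value is
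\[
\sum_{s\ge1}\ \sum_{Q\in\Q,\ k_Q\le k_0}\int_Qb_i\,T^i_{k_Q}(h_1,\dots,h_{i-1},h_0\chi_{E_{k_Q}},h_{i+1},\dots,h_m).
\]
Each integral is bounded by $C|Q|$ times the oscillation on $Q$ of its second factor. By (ii) and Proposition~\ref{pr:osc}, the whole sum is $O(\sum_s2^{-\delta s}|5Q_0|)=O(|Q_0|)$.

We may therefore replace first $f_j$ by $g_j$, and then each remaining $f_i$, $i\ge1$, by $g_i$, changing $\Lambda$ by $O(|Q_0|)$. Finally, \eqref{eq:compare} and Proposition~\ref{pr:A} give
\[
|\Lambda(f_0,g_1,\dots,g_m)|\le\|f_0\|_{L^{q'}(Q_0)}\|T^\sharp_\Omega\vec g\|_q\lesssim|Q_0|.
\]

\emph{The case $j=0$.} The dyadic cubes that are not in $\T$ but whose parents are form a finite partition $\mathcal P$ of $Q_0$. For $Q\in\mathcal P$ we have $\int_Q|f_0|\lesssim|Q|$. On $Q$, the function $T_\T\vec f$ is the maximum of $|\sum_{k=l}^{k_0}T_k\vec f|$ over $\log_2\ell(Q)<l\le k_0$. Hence
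\[
\int|f_0|\,T_\T\vec f\lesssim\sum_{Q\in\mathcal P}|Q|\sup_QT_\T\vec f\le\int T_\T\vec f+\sum_{s\ge1}\ \sum_{Q\in\mathcal P,\ k_Q\le k_0}|Q|\osc_QT_{k_Q}\vec f.
\]
The first term is $O(|Q_0|)$ by the case $j=1$ with $f_0=\chi_{Q_0}$. The second is $O(|Q_0|)$ by Proposition~\ref{pr:osc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:4}]
By \eqref{eq:compare}, it suffices to treat $T^\sharp_\Omega$ and $\mathcal M$. By monotone convergence, we may restrict both to scales between $2^{-N}$ and $2^N$.

Start with the dyadic cubes of side $2^N$ that meet the support of $f_0$. Once $S$ has been selected, select also the maximal dyadic cubes $S'\subset S$ such that $\ell(S')\ge2^{-N}$ and $\langle f_i\rangle_{r_i,5S'}>C_0\langle f_i\rangle_{r_i,5S}$ for some $0\le i\le m$. For large $C_0$, the weak type of $M$ shows that these cubes cover at most half of $S$. So the family $\mathcal S$ of all selected cubes is sparse.

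The dyadic subcubes of $S$ of side at least $2^{-N}$ that lie in none of the $S'$ form a tree $\T(S)$, and $\|f_i\|_{r_i,\T(S)}\le C_0\langle f_i\rangle_{r_i,5S}$. On the support of $f_0$, the restricted operators satisfy
\[
T^\sharp_\Omega\vec f\le2\sum_{S\in\mathcal S}T_{\T(S)}\vec f,\qquad
\mathcal M\vec f\lesssim\sum_{S\in\mathcal S}\chi_S\prod_{i=1}^m\langle f_i\rangle_{r_i,5S}.
\]
Multiply by $|f_0|$, integrate, and apply Claim~\ref{c:tree}.
\end{proof}

The next step is the usual way to deduce weak type from a sparse bound; compare \cite{CCDO17}.

\begin{claim}\label{c:weak}
Let $0<p\le1<r_0<\infty$, and let $V,F\ge0$ with $\|F\|_1\lesssim1$. Suppose that
\[
\int_EV\lesssim\sup_{\mathcal S}\sum_{S\in\mathcal S}|S|\langle F\rangle_{1,5S}^{1/p}\langle\chi_E\rangle_{r_0,5S}
\]
for every bounded measurable set $E$. Then $\|V\|_{L^{p,\infty}}\lesssim1$.
\end{claim}

\begin{proof}
Let $E\subset\{V>\lambda\}$ be bounded and of positive measure. If $\beta=C/|E|$ with $C$ large, then $E'=E\setminus\{MF>\beta\}$ has measure at least $|E|/2$. Moreover, $\langle F\rangle_{1,5S}\le\beta$ whenever $5S$ meets $E'$. Fix $1<u<r_0'$. The hypothesis for $E'$, sparseness and H\"older's inequality give
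\[
\lambda|E|\lesssim\int\min(MF,\beta)^{1/p}M_{r_0}\chi_E\lesssim\beta^{\frac1p-\frac1u}|E|^{\frac1{u'}}\approx|E|^{1-\frac1p}.
\]
Here we used $|\{MF>\alpha\}|\lesssim1/\alpha$, $u/p>1$ and $u'>r_0$. Thus $|E|\lesssim\lambda^{-p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
(a) Normalize $\|\Omega\|_q=\|f_i\|_{p_i}=1$. If $p\le1$, use Theorem~\ref{th:4} with $r_0=q'$ and $r_i=\min(p_i,q')$. The function $F=\sum_{p_i<\infty}|f_i|^{p_i}$ satisfies $\prod_{i\ge1}\langle f_i\rangle_{r_i,5S}\le\langle F\rangle^{1/p}_{1,5S}$, so Claim~\ref{c:weak} applies.

If $p>1$, put $p_0=p'$. The numbers $1/p_0,\dots,1/p_m$ are less than $1$ and have sum $1$, so $\sum_{i=0}^m(\frac1{p_i}-\frac1{q'})_+<\frac1q$. Choose $1\le r_i<p_i$ satisfying \eqref{eq:r}. Every sparse sum in Theorem~\ref{th:4} is then at most $2\int\prod_{i=0}^mM_{r_i}f_i\lesssim\|f_0\|_{p'}$. This gives even the strong type.

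(b) By \eqref{eq:compare} and the weak type of $M$, it suffices to treat $T^\sharp_\Omega$. Normalize $\|\Omega\|_{L\log L}=1$ and $\|f_i\|_\infty=1$ for $i\ge2$. By homogeneity in $f_1$, we need only show that $|\{T^\sharp_\Omega\vec f>C\}|\lesssim\|f_1\|_1$ for one constant $C$.

Let $f_1=g+b$, $b=\sum_{Q\in\Q}b_Q$, be the Calder\'on--Zygmund decomposition at height $1$. Then $\mu:=\sum_{\Q}|Q|\le\|f_1\|_1$. Proposition~\ref{pr:B} handles $g$, since $\|g\|_2^2\lesssim\|f_1\|_1$. In estimating $b$ we may assume, by Fatou's lemma, that $\Q$ is finite. Outside $\bigcup_\Q3Q$,
\[
T^\sharp_\Omega(b,f_2,\dots,f_m)\le2\sum_{s\ge1}U_s^\Omega,\qquad
U_s^\omega:=\sup_l\Big|\sum_{Q:\,k_Q\ge l}T_{\omega,k_Q}(b_Q,f_2,\dots,f_m)\Big|.
\]
Let $E$ be a bounded measurable set. Linearizing and transposing, we find a function $h$ with $|h|=\chi_E$ and increasing sets $E_k$ such that
\[
\int_EU^\omega_s\lesssim\sum_{Q\in\Q}|Q|\osc_QT^1_{\omega,k_Q}(h\chi_{E_{k_Q}},f_2,\dots,f_m).
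\]
Put $\tau_s=2^{-\delta s/3}$, where $\delta=\delta(n,2)$. By \eqref{eq:trivial}, the cubes with $\langle\chi_E\rangle_{2,S_Q}\le\tau_s$ contribute $O(\tau_s\|\omega\|_2\,\mu)$. For the other cubes, the union of the $S_Q$ has measure $O(\tau_s^{-2}|E|)$. By Proposition~\ref{pr:osc} they contribute $O(\tau_s\|\omega\|_2|E|)$.

Apply this to $\omega=\Omega\chi_{\{|\Omega|\le\tau_s^{-1/2}\}}$, and use the trivial bound $\|U_s^{\Omega-\omega}\|_1\lesssim\|\Omega-\omega\|_1\,\mu$ for the rest of $\Omega$. If $E$ is disjoint from $\bigcup_\Q3Q$, we get
\[
\int_ET^\sharp_\Omega(b,f_2,\dots,f_m)\le C\sum_{s\ge1}\Big(\tau_s^{1/2}(|E|+\mu)+\mu\int_{|\Omega|>2^{\delta s/6}}|\Omega|\Big)\le C_1(|E|+\mu).
\]
If the integrand on the left exceeds $2C_1$ on $E$, it follows that $|E|\le\mu$. Since $|\bigcup_\Q3Q|\le3^n\mu$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
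Let $\kappa=|I|$. The hypotheses give $\kappa\ge2$ and $\frac1{p_I}=1+\frac{\kappa-1}{q'}>1$. Fix nonzero $f_i$ for $i\notin I$, and fix $\rho>q'$ with $\rho<p_i$ for all such $i$. Set
\[
W=\prod_{i\notin I}M_\rho f_i,\qquad V\big(\Omega,(f_i)_{i\in I}\big)=W^{-1}\,T^*_{\Omega-\operatorname{mean}(\Omega)}\vec f.
\]
By the maximal theorem and H\"older's inequality in Lorentz spaces, it suffices to prove
\begin{equation}\label{eq:V}
\|V\|_{L^{p_I,r}}\lesssim\|\Omega\|_{L^{q,r}}\prod_{i\in I}\|f_i\|_{p_i}.
\end{equation}

For $i\in I$ let $\frac1{\tilde p_i}=\frac1{p_i}+\eps_i$ with $|\eps_i|\le2\eps$. Define $\tilde p_I$ and $\tilde q$ by $\frac1{\tilde p_I}=\sum_{i\in I}\frac1{\tilde p_i}=1+\frac{\kappa-1}{\tilde q'}$. We fix $\eps>0$ so small that always $1<\tilde p_i<\tilde q'<\rho$. Apply Theorem~\ref{th:4} with $\tilde q$ in place of $q$, $f_0=\chi_E/W$, $r_0=\tilde q'$, $r_i=\tilde p_i$ for $i\in I$, and $r_i=\rho$ otherwise. Since $W\ge\prod_{i\notin I}\langle f_i\rangle_{\rho,5S}$ on $5S$, Claim~\ref{c:weak} yields
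\begin{equation}\label{eq:Vweak}
\|V\|_{L^{\tilde p_I,\infty}}\lesssim\|\Omega\|_{\tilde q}\prod_{i\in I}\|f_i\|_{\tilde p_i}.
\end{equation}

For $i\in I$, split $f_i$ along the sets $\{f_i^*(2^\nu)<|f_i|\le f_i^*(2^{\nu-1})\}$, where $f_i^*$ is the decreasing rearrangement. This gives $f_i=\sum_{\nu\in\Z}c_{i,\nu}g_{i,\nu}$, where $|g_{i,\nu}|\le2^{-\nu/p_i}$, $|\{g_{i,\nu}\ne0\}|\le2^\nu$, $c_{i,\nu}\ge0$ and $\|(c_{i,\nu})_\nu\|_{\ell^{p_i}}\lesssim\|f_i\|_{p_i}$.

Given $\vec\nu\in\Z^I$, let $\nu_i$ be smallest at $i_-$ and largest at $i_+$, and put $d(\vec\nu)=\nu_{i_+}-\nu_{i_-}$. Use \eqref{eq:Vweak} with the two choices $(\eps_i)_{i\in I}=\eps(e_{i_-}-e_{i_+}\pm e_{i_+})$, where $e_i$ are the coordinate vectors. We obtain two weak-type bounds for $\Omega\mapsto V(\Omega,(g_{i,\nu_i})_{i\in I})$, with constants $C2^{-\eps d(\vec\nu)\pm\eps\nu_{i_+}}$. The two pairs $(1/\tilde q,1/\tilde p_I)$ do not depend on $\vec\nu$, differ in both coordinates, and have midpoint $(1/q,1/p_I)$. After linearizing the supremum in $T^*$, the Marcinkiewicz theorem \cite[Theorem 5.3.2]{BL76} gives
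\begin{equation}\label{eq:atoms}
\|V(\Omega,(g_{i,\nu_i})_{i\in I})\|_{L^{p_I,r}}\lesssim2^{-\eps d(\vec\nu)}\|\Omega\|_{L^{q,r}}.
\end{equation}

Since $p_I<1$, Hardy's inequality shows that $\|G\|_{L^{p_I,r}}^{p_I}$ is comparable to the norm of $\lambda\mapsto\lambda^{p_I-1}\int\min(|G|,\lambda)$ in $L^{r/p_I}(d\lambda/\lambda)$. That norm is countably subadditive in $G$, because $r\ge p_I$. Therefore \eqref{eq:atoms} implies
\[
\|V\|_{L^{p_I,r}}^{p_I}\lesssim\|\Omega\|^{p_I}_{L^{q,r}}\sum_{\vec\nu\in\Z^I}2^{-\eps p_Id(\vec\nu)}\prod_{i\in I}c_{i,\nu_i}^{p_I}.
\]
Apply H\"older's inequality with exponents $p_i/p_I$ on each line $\vec\nu+\Z(1,\dots,1)$, and then sum over the lines. This proves \eqref{eq:V}.
\end{proof}

\section{Proof of Proposition~\ref{pr:osc}}\label{S:osc}

The linear weak-type proofs \cite{CR88,S96,T99} rest on the smoothness of the kernel along rays. This smoothness is lost when $m-1$ of the variables are integrated against arbitrary functions. We show that what remains is an absolutely convergent sum of approximate eigenfunctions of the dilation group, and that such functions are almost orthogonal, uniformly in the eigenvalues. For $n=1$, a related logarithmic Fourier expansion was used by Cen \cite{Cen26}.

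In this section $\|\cdot\|$ is the $L^2$ norm and $\wh u(\xi)=(2\pi)^{-n/2}\int u(x)e^{-\ii x\cdot\xi}dx$. For $a\in\R^n$ let
\[
D_a=(x-a)\cdot\nabla+\tfrac n2.
\]
This operator generates the unitary dilations about $a$, and it is skew-adjoint on the domain $\{u\in L^2:D_au\in L^2\}$. The unitary map $u\mapsto e^{nt/2}u(e^t\theta)$ onto $L^2(\R\times\Sp^{n-1})$ turns $D_0$ into $\partial_t$. For $n=1$, $\Sp^0$ carries counting measure.

We call $u$ a \emph{packet at $(a,k)$} if it is supported in $\{|x-a|\le2^{k-1}\}$ and
\[
\|u\|+\|(D_a-\ii\lambda)u\|\le1\quad\text{for some }\lambda\in\R.
\]
We fix such a $\lambda$ and put $u^\flat=|u|+|(D_a-\ii\lambda)u|$. We call $u$ an \emph{$s$-packet} if in addition
\[
\|\wh u\|_{L^2(|\xi|\le2^{s/4-k})}\le2^{-s/4}.
\]
If $u$ is an $s$-packet at $(0,0)$, then $2^{-kn/2}u(2^{-k}(\cdot-a))$ is an $s$-packet at $(a,k)$.

\begin{claim}\label{c:mellin}
Write $z=(x,z')\in\R^n\times\R^{(m-1)n}$. Suppose that $\|L\|+\|z\cdot\nabla L\|\le1$ and that $F\in L^2(\R^{(m-1)n})$. Then $u(x)=\int L(x,z')F(z')\,dz'$ can be written as $\sum_{\nu\in\Z}u_\nu$, with
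\[
\|(D_0-\ii\nu)u_\nu\|\le\|u_\nu\|,\qquad\sum_\nu\|u_\nu\|\lesssim\|F\|.
\]
\end{claim}

\begin{proof}
Let $P_\nu$ be the spectral projection of $-\ii D_0$ onto $[\nu,\nu+1)$, and take $u_\nu=P_\nu u$. The first inequality is then clear. Let $D_0'$ and $P'_\nu$ be the analogous operators in $z'$, and put $c_{\nu,\nu'}=\|P_\nu P'_{\nu'}L\|$. Since $D_0+D_0'=z\cdot\nabla+\frac{mn}2$, Plancherel's theorem in the two logarithmic radial variables gives $\sum_{\nu,\nu'}(1+|\nu+\nu'|)^2c_{\nu,\nu'}^2\lesssim1$. By the Cauchy--Schwarz inequality,
\[
\sum_\nu\|u_\nu\|\le\sum_{\nu,\nu'}c_{\nu,\nu'}\|P'_{\nu'}\overline F\|\lesssim\Big(\sum_{\nu,\nu'}\frac{\|P'_{\nu'}\overline F\|^2}{(1+|\nu+\nu'|)^2}\Big)^{1/2}\lesssim\|F\|.\qedhere
\]
\end{proof}

The next claim is the main step. Two packets can correlate only through frequencies nearly orthogonal to the segment joining their centres.

\begin{claim}\label{c:pair}
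Let $u$ and $v$ be packets at $(a,k)$ and $(a',k')$, with $k'\le k$. For every $N\ge2$,
\[
|\langle u,v\rangle|\lesssim\|u^\flat\|_{L^2(B(a',2^{k'}))}\Big(N^{-1/2}+\|\wh v\|_{L^2(|(a-a')\cdot\xi|\le6N^42^{k-k'})}\Big).
\]
\end{claim}

\begin{proof}
We may assume that $|a-a'|\le2^k$, since otherwise the supports are disjoint. Let $A=D_a-\ii\lambda$ and $A'=D_{a'}-\ii\lambda'$ be the operators attached to $u$ and $v$. Put
\[
d=2^{k-k'},\qquad\tau=\lambda-\lambda',\qquad Y=N(d+|\tau|^{1/2}),\qquad X=\|u^\flat\|_{L^2(B(a',2^{k'}))}.
\]
Multiply $u$ by a smooth cutoff that is supported in $B(a',2^{k'})$, equals $1$ on the support of $v$, and has gradient $O(2^{-k'})$. The product $\tilde u$ satisfies $\langle\tilde u,v\rangle=\langle u,v\rangle$, $\|\tilde u\|\lesssim X$ and $\|A\tilde u\|\lesssim dX$.

The difference $A-A'$ is the Fourier multiplier with symbol $\ii\phi$, where $\phi(\xi)=(a'-a)\cdot\xi-\tau$. Fix a smooth $\gamma$ on $\R$ with $\gamma(t)=1/t$ for $|t|\ge1$. Define $w$ by $\wh w=\mathfrak m\wh v$, where $\mathfrak m=(\ii Y)^{-1}\gamma(\phi/Y)$. Then
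\[
v=(A-A')w+v_1,\qquad|\wh{v_1}|\lesssim|\wh v|\chi_{\{|\phi|\le Y\}},\qquad\|w\|\lesssim\frac1Y\le\frac1{Nd}.
\]
We have
\begin{equation}\label{eq:FA}
\wh{A'v}=-\big(\xi\cdot\nabla+\tfrac n2+\ii a'\cdot\xi+\ii\lambda'\big)\wh v,
\end{equation}
and likewise for $w$, so $\wh{A'w}=\mathfrak m\,\wh{A'v}-(\xi\cdot\nabla\mathfrak m)\wh v$. Moreover,
\[
|\xi\cdot\nabla\mathfrak m|=\frac{|\phi+\tau|\,|\gamma'(\phi/Y)|}{Y^2}\lesssim\frac1Y+\frac{|\tau|}{Y^2}\lesssim\frac1N.
\]
Hence $\|A'w\|\lesssim1/N$, and $Aw=A'w+v-v_1\in L^2$. As $A$ is skew-adjoint,
\[
|\langle u,v\rangle|\le|\langle A\tilde u,w\rangle|+|\langle\tilde u,A'w\rangle|+|\langle\tilde u,v_1\rangle|\lesssim X\big(N^{-1}+\|\wh v\|_{L^2(|\phi|\le Y)}\big).
\]
It remains to estimate the last norm.

Suppose first that $|\tau|\le NY$. Then $|\tau|\le N^2d+\frac12N^4+\frac12|\tau|$, so both $|\tau|$ and $Y$ are at most $3N^4d$. Thus $|\phi(\xi)|\le Y$ implies $|(a-a')\cdot\xi|\le6N^4d$, and we are done.

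Suppose now that $|\tau|>NY$. Put $V(t,\theta)=\exp(\frac{nt}2+\ii e^ta'\cdot\theta+\ii\lambda't)\,\wh v(e^t\theta)$. By \eqref{eq:FA}, $V$ and $\partial_tV$ have norm at most $1$ in $L^2(\R\times\Sp^{n-1})$. Hence $\int\sup_t|V(t,\theta)|^2d\theta\lesssim1$. The condition $|\phi(e^t\theta)|\le Y$ forces $e^t(a'-a)\cdot\theta/\tau\in[1-\frac1N,1+\frac1N]$. For each $\theta$ this confines $t$ to an interval of length $O(1/N)$. Therefore $\|\wh v\|_{L^2(|\phi|\le Y)}\lesssim N^{-1/2}$.
\end{proof}

In the next two claims, $\Q$ is a finite family of disjoint dyadic cubes, $\mu=\sum_\Q|Q|$, and $a_Q\in Q$ are arbitrary points. We write $Q'\preceq Q$ if $k_{Q'}\le k_Q$ and $|a_Q-a_{Q'}|\le2^{k_Q}$. The first claim says that the segments joining the centres cannot concentrate near a hyperplane. Counting arguments of this kind appear in \cite{S96,T99}.

\begin{claim}\label{c:slab}
For $2^{-s}\le\eps\le1$ and $e\in\Sp^{n-1}$ let
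\[
Z_\eps(Q',e)=2^{-sn}\,\#\{Q\in\Q:\ Q'\preceq Q,\ |(a_Q-a_{Q'})\cdot e|\le\eps2^{k_Q}\}.
\]
Then $\sum_{Q'\in\Q}|Q'|\sup_eZ_\eps(Q',e)\lesssim\eps^{1/n}\mu$.
\end{claim}

\begin{proof}
Let $\mathcal E$ be an $\eps$-net in $\Sp^{n-1}$ with $O(\eps^{1-n})$ points, and let $c=2+\sqrt n$. For $e\in\mathcal E$ put
\[
P_Q=\{x:|x-a_Q|\le c2^{k_Q},\ |(x-a_Q)\cdot e|\le c\eps2^{k_Q}\},\qquad H_e=2^{-sn}\sum_{Q\in\Q}\chi_{P_Q}.
\]
Then $|P_Q|\approx\eps2^{sn}|Q|$. Since $\eps\ge2^{-s}$, we have $Q\subset P_Q$, and $\sup_eZ_\eps(Q',e)\le\max_{e\in\mathcal E}H_e(x)$ for all $x\in Q'$.

Fix $e\in\mathcal E$ and $Q\in\Q$. If $k_{Q'}\le k_Q$ and $P_{Q'}$ meets $P_Q$, then $Q'$ lies in the concentric triple of $P_Q$. Summing over such $Q'$ and using disjointness, we get
\[
2^{-sn}\sum_{Q'}|P_{Q'}|\lesssim\eps\sum_{Q'}|Q'|\lesssim\eps|P_Q|.
\]
Expand $H_e^n$ and order the $n$ cubes by decreasing size. A term vanishes unless consecutive slabs meet, and the intersection of all its slabs lies in the last one. Applying the previous bound $n-1$ times gives
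\[
\int H_e^n\lesssim\eps^{n-1}2^{-sn}\sum_Q|P_Q|\lesssim\eps^n\mu.
\]
Thus $\int\max_{e\in\mathcal E}H_e^n\lesssim\eps\mu$. H\"older's inequality on $\bigcup_\Q Q'$ finishes the proof.
\end{proof}

To control partial sums we group the cubes into generations, as in \cite{KL17,L25}. Because we have a power gain, the Rademacher--Menshov theorem used there is not needed.

\begin{claim}\label{c:max}
Let $s\ge60$ and $\delta_0=1/(280n)$. Suppose that any two of the cubes $S_Q$ are nested or disjoint. Let $u_Q$ be an $s$-packet at $(a_Q,k_Q)$, and put $F_Q=2^{-sn/2}|Q|^{1/2}u_Q$. Then there is $\G\subset\Q$ such that
\[
\sum_{Q\in\Q\setminus\G}|Q|\lesssim2^{-\delta_0s}\mu,\qquad
\Big\|\sup_l\Big|\sum_{Q\in\G,\ k_Q\ge l}F_Q\Big|\Big\|\lesssim2^{-\delta_0s}\mu^{1/2}.
\]
\end{claim}

\begin{proof}
Let $N=2^{s/20}$ and $J=\lceil N^{1/(7n)}\rceil$, so that $J^{-1/2}\le2^{-\delta_0s}$. Define
\[
t(Q)=2^{-sn}\,\#\{Q'\in\Q:S_{Q'}\supsetneq S_Q\},\qquad\G=\{Q\in\Q:t(Q)<J\}.
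\]
By disjointness, $\sum_Q|Q|\,t(Q)\le2^{-sn}\sum_{Q'}|S_{Q'}|=3^n\mu$. This gives the first assertion. At most $2^{sn}$ cubes share the same $S_Q$. Considering the smallest $S_Q$, $Q\in\G$, that contains a given point, we see that
\begin{equation}\label{eq:overlap}
2^{-sn}\sum_{Q\in\G}\chi_{S_Q}\le J+1.
\end{equation}

We next estimate $\Sigma=\sum_{Q,Q'\in\G}|\langle F_Q,F_{Q'}\rangle|$. By symmetry and the support condition, it suffices to sum over $Q'\preceq Q$. Let $\beta(Q,Q')$ be the bracket in Claim~\ref{c:pair} for $u=u_Q$ and $v=u_{Q'}$. That claim and the Cauchy--Schwarz inequality give
\[
\Sigma^2\lesssim\Big(\sum_{Q\in\G}|Q|\,2^{-sn}\sum_{Q'\in\G}\int_{S_{Q'}}(u_Q^\flat)^2\Big)\Big(\sum_{Q'\in\Q}|Q'|\,2^{-sn}\sum_{Q:\,Q'\preceq Q}\beta(Q,Q')^2\Big).
\]
By \eqref{eq:overlap}, the first factor is at most $(J+1)\mu$. For the second, recall that $\wh{u_{Q'}}$ has $L^2$ norm at most $N^{-5}$ on $\{|\xi|\le N^52^{-k_{Q'}}\}$. For larger $\xi$, the condition $|(a_Q-a_{Q'})\cdot\xi|\le6N^42^{k_Q-k_{Q'}}$ implies $|(a_Q-a_{Q'})\cdot\frac{\xi}{|\xi|}|\le\frac6N2^{k_Q}$. Summing in $Q$ before integrating in $\xi$, we obtain
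\[
2^{-sn}\sum_{Q:\,Q'\preceq Q}\beta(Q,Q')^2\lesssim N^{-1}\sup_eZ_1(Q',e)+\sup_eZ_{6/N}(Q',e).
\]
By Claim~\ref{c:slab}, the second factor is $O(N^{-1/n}\mu)=O(J^{-7}\mu)$. Hence $\Sigma\lesssim J^{-3}\mu$.

For integers $0\le\nu<J^2$, let $\G_\nu=\{Q:\nu\le Jt(Q)<\nu+1\}$ and $G_\nu=\sum_{Q\in\G_\nu}F_Q$. We claim that, for all $x$ and $l$,
\begin{equation}\label{eq:partial}
\Big|\sum_{Q\in\G,\ k_Q\ge l}F_Q(x)\Big|\le\sum_\nu|G_\nu(x)|+\Big(\frac1J\sum_{Q\in\G}|Q|\,|u_Q(x)|^2\Big)^{1/2}.
\end{equation}
Only the cubes $Q\in\G$ with $x\in S_Q$ matter. Their $S_Q$ form a chain, and $t(Q)$ grows as $S_Q$ shrinks. If all of them have $k_Q\ge l$, the sum on the left is $\sum_\nu G_\nu(x)$. Otherwise let $Q^*\in\G_{\nu^*}$ be a largest one with $k_{Q^*}<l$. Then the sum equals
\[
\sum_{\nu<\nu^*}G_\nu(x)+\sum_{Q\in\mathcal R}F_Q(x),\qquad\mathcal R=\{Q\in\G_{\nu^*}:S_Q\supsetneq S_{Q^*}\}.
\]
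If $\mathcal R$ is nonempty and $Q^{**}$ is a largest member, then $2^{-sn}\#\mathcal R\le t(Q^*)-t(Q^{**})<1/J$. So \eqref{eq:partial} follows from the Cauchy--Schwarz inequality.

The squared $L^2$ norm of the right side of \eqref{eq:partial} is $O(J^2\Sigma+\mu/J)=O(\mu/J)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:osc}]
We begin with $q=2$ and normalize $\|\Omega\|_2=1$. Let $U=\bigcup_\Q S_Q$, so that $\mu\le|U|$. By \eqref{eq:trivial}, we may assume that $s\ge60$. The triples of dyadic cubes split into $3^n$ families, in each of which any two cubes are nested or disjoint \cite[Theorem 3.1]{LN19}. We may therefore assume that the $S_Q$ have this property. The maximal $S_Q$ then partition $U$, so
\begin{equation}\label{eq:hU}
\|h_i\|^2_{L^2(U)}\le|U|.
\end{equation}

Let $L$ be the kernel in \eqref{eq:L}. By homogeneity, $y\cdot\nabla K_0=K(y\cdot\nabla\psi-mn\psi)$. The operator $y\cdot\nabla$ commutes with linear changes of variables, so
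\[
\|L\|+\|z\cdot\nabla L\|\lesssim1.
\]
Fix an even $\varphi\in C_c^\infty(B(0,\frac14))$ with integral $1$. Let $\Pi$ be convolution on $\R^n$ with $2^{sn/2}\varphi(2^{s/2}\cdot)$, and let $\Pi_i$ denote its action in the variable $z_i$. Split
\[
L=L_0+\sum_{i=1}^mL_i,\qquad L_0=\Pi_1\cdots\Pi_mL,\qquad L_i=\Pi_1\cdots\Pi_{i-1}(1-\Pi_i)L.
\]
Each piece is supported where all $|z_l|\le\frac38$. For $a\in Q$ and $z\in\R^n$, put $\tilde h_l(z)=(h_l\chi_{E_{l,k_Q}})(a+2^{k_Q}z)\chi_{\{|z|<1\}}$, so that $\|\tilde h_l\|\lesssim1$. The function whose oscillation appears in \eqref{eq:osc} is $\sum_{i=0}^m\Psi_{i,Q}$, where
\[
\Psi_{i,Q}(a)=\int L_i(z)\prod_{l=1}^m\tilde h_l(z_l)\,dz.
\]

Since $\|\nabla L_0\|\lesssim2^{s/2}$, we have $|\nabla\Psi_{0,Q}|\lesssim2^{s/2-k_Q}$ on $Q$. Hence $\sum_Q|Q|\osc_Q\Psi_{0,Q}\lesssim2^{-s/2}\mu$.

Now fix $i\ge1$. Moving the convolutions to the other factors, we write
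\[
\Psi_{i,Q}(a)=\int\tilde h_i\,(1-\Pi)u,\qquad
u(z_i)=\int L(z)\prod_{l<i}\Pi\tilde h_l(z_l)\prod_{l>i}\tilde h_l(z_l)\prod_{l\ne i}dz_l.
\]
Decompose $u=\sum_\nu u_\nu$ by Claim~\ref{c:mellin}, with $\sum_\nu\|u_\nu\|\lesssim1$. Let $\zeta\in C_c^\infty(B(0,\frac14))$ equal $1$ on $\{|z|\le\frac18\}$. Then $u=\zeta u$, and so $(1-\Pi)u=\sum_\nu(1-\Pi)(\zeta u_\nu)$.

Each summand is $C\|u_\nu\|$ times an $s$-packet at $(0,0)$, with $\lambda=\nu$. Indeed, it is supported in $\{|z|\le\frac12\}$. The commutator $[D_0,\zeta]$ is multiplication by $z\cdot\nabla\zeta$, and $[D_0,\Pi]$ is convolution with an $L^1$-normalized dilate of $\operatorname{div}(z\varphi)$. Both are bounded on $L^2$ uniformly in $s$. Finally, the symbol of $1-\Pi$ is $O(2^{-s/2}|\xi|)$, which is $O(2^{-s/4})$ for $|\xi|\le2^{s/4}$.

Choose $a_Q\in Q$ at which $|\Psi_{i,Q}|$ is at least half its supremum over $Q$. Among the packets just obtained for $a=a_Q$, choose one whose pairing with $\tilde h_i$ is at least half the supremum of these pairings in modulus. After rescaling and multiplying by a unimodular constant, we get an $s$-packet $u_Q$ at $(a_Q,k_Q)$ such that, with $F_Q=2^{-sn/2}|Q|^{1/2}u_Q$,
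\[
|Q|\sup_Q|\Psi_{i,Q}|\lesssim|Q|\,2^{-k_Qn/2}\int_{E_{i,k_Q}}h_iu_Q=\int_{E_{i,k_Q}}h_iF_Q.
\]
We also have $\sup_Q|\Psi_{i,Q}|\lesssim1$ by the Cauchy--Schwarz inequality. Let $\G$ be given by Claim~\ref{c:max}. Since the sets $E_{i,k}$ increase with $k$, that claim and \eqref{eq:hU} yield
\[
\sum_{Q\in\Q}|Q|\osc_Q\Psi_{i,Q}\lesssim\sum_{Q\in\Q\setminus\G}|Q|+\int_U|h_i|\sup_l\Big|\sum_{Q\in\G,\ k_Q\ge l}F_Q\Big|\lesssim2^{-\delta_0s}|U|.
\]
This proves \eqref{eq:osc} for $q=2$.

For $q\ne2$, choose $1<q_0<\infty$ and $0<\theta<1$ with $\frac1q=\frac\theta2+\frac{1-\theta}{q_0}$. Fix points $a_Q,a_Q'\in Q$ and numbers $|c_Q|=1$. Writing $\vec h_Q=(h_i\chi_{E_{i,k_Q}})_{i=1}^m$, consider the $(m+1)$-linear form
\[
(\Omega,h_1,\dots,h_m)\mapsto\sum_{Q\in\Q}c_Q|Q|\big(T^j_{\Omega,k_Q}\vec h_Q(a_Q)-T^j_{\Omega,k_Q}\vec h_Q(a'_Q)\big).
\]
Measure $\Omega$ in $L^r$ and each $h_i$ by $\max_Q\langle h_i\rangle_{r',S_Q}$. The norm of the form is $O(2^{-\delta_0s}|U|)$ for $r=2$, and it is $O(|U|)$ for $r=q_0$ by \eqref{eq:trivial}. By interpolation it is $O(2^{-\theta\delta_0s}|U|)$ for $r=q$. Taking the supremum over $a_Q$, $a_Q'$ and $c_Q$ gives \eqref{eq:osc} with $\delta=\theta\delta_0$.
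\end{proof}

\section{Counterexample}\label{S:counter}

\begin{proof}[Proof of Proposition~\ref{pr:counter}]
In (a), choose $I$ with $\sum_{i\in I}\frac1{p_i}+\frac{|I|-1}q>|I|$. In both parts $\kappa=|I|\ge2$, and we may assume that $I=\{1,\dots,\kappa\}$. For $\tilde q\ge q$ and $\eps\ge0$ define the odd function
\[
\Omega(\theta)=\operatorname{sgn}(\theta_1^1)\max\big(d(\theta),\eps\big)^{-(\kappa-1)n/\tilde q},\qquad d(\theta)=\max_{2\le i\le\kappa}|\theta_i-\theta_1|,
\]
where the superscript $1$ denotes the first coordinate. The function $d$ is comparable to the distance to a nonzero subspace of codimension $(\kappa-1)n$. So the subset $\{d<u\}$ of the sphere has measure $O(u^{(\kappa-1)n})$, and the decreasing rearrangement of $\Omega$ satisfies
\begin{equation}\label{eq:rearr}
\Omega^*(u)\lesssim\max\big(u,\eps^{(\kappa-1)n}\big)^{-1/\tilde q}.
\end{equation}

Fix a smooth $f$ with $\chi_{B(0,1/2)}\le f\le\chi_{B(0,1)}$, and let $N$ be large with $\eps\le1/N$. Put
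\[
f_i=f\quad(i\in I),\qquad f_i(x)=(1+|x|^2)^{-\frac n{2p_i}}f\Big(\frac x{4N}\Big)\quad(i\notin I).
\]
Then $\|f_i\|_{p_i}\lesssim(\log N)^{1/p_i}$ for $i\notin I$.

Let $4\le|x|\le N$ and $x^1\ge|x|/2$. In the integral
\[
T_\Omega\vec f(x)=\int K(x-w_1,\dots,x-w_m)\prod_{i=1}^mf_i(w_i)\,dw
\]
we have $x^1-w_1^1\ge1$, so the integrand is nonnegative. Restrict it to $|w_i|<\frac12$ for $i\in I$ and $|w_i|\le|x|$ for $i\notin I$. There the argument of $K$ has length comparable to $|x|$, and its direction $\theta$ satisfies $\max(d(\theta),\eps)\lesssim1/|x|$. It follows that
\begin{equation}\label{eq:lower}
T_\Omega\vec f(x)\gtrsim|x|^{-\frac np+n\gamma},\qquad\gamma=\sum_{i\in I}\frac1{p_i}+\frac{\kappa-1}{\tilde q}-\kappa.
\end{equation}

For (a), take $\eps=0$ and $\tilde q>q$ so close to $q$ that $\gamma>0$. Then $\Omega$ does not depend on $N$, and it lies in $L^q$ by \eqref{eq:rearr}. By \eqref{eq:lower}, $\|T_\Omega\vec f\|_{L^{p,\infty}}\gtrsim N^{n\gamma}$, while $\prod_i\|f_i\|_{p_i}$ grows at most like a power of $\log N$.

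For (b), take $\tilde q=q$ and $\eps=1/N$, so that $\gamma=0$. Then \eqref{eq:rearr} gives $\|\Omega\|_{L^{q,r}}\lesssim(\log N)^{1/r}$, and \eqref{eq:lower} gives $\|T_\Omega\vec f\|_{L^{p,t}}\gtrsim(\log N)^{1/t}$. Letting $N\to\infty$, we obtain $\frac1t\le\frac1r+\sum_{i\notin I}\frac1{p_i}$.
\end{proof}

\end{document}
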